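\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
\Large \textbf{Synchronous Unpredictable Oscillations of All Reachable Neurons in Coupled Hopfield Neural Networks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm}

\begin{center}
\textbf{Abstract}
\end{center}

\noindent
Unidirectionally coupled Hopfield neural networks (HNNs) with hyperbolic tangent activations are considered under an input generated by the logistic map. It is proved that every neuron which can be reached from the input oscillates unpredictably, and that all of these neurons share their sequences of convergence and separation. The weights may have any size and are subject only to finitely many explicit nonresonance conditions. Neither generalized synchronization nor an injective coupling is required, and a single connection of any nonzero strength can suffice. The result is applied to a hyperchaotic 4D HNN, and to a class of networks in which generalized synchronization is shown to be impossible.

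\vspace{0.2cm}

\noindent \textbf{Keywords:} Hopfield neural networks; Strongly unpredictable oscillations; Poisson stability; Synchronization; Ax's theorem

\vspace{0.2cm}

\noindent \textbf{MSC Classification:} 34C28; 34C15; 92B25

\section{Introduction} \label{sec1}

Sensitive dependence on initial conditions has been central to chaos theory since the work of Lorenz \cite{Lorenz63}. The definitions of Li and Yorke \cite{Li75} and Devaney \cite{Devaney87} express chaos as a property of a family of orbits. Akhmet and Fen \cite{AF16} showed that one motion can play this role. An unpredictable motion returns close to itself along a sequence of time shifts, and yet each of the shifted motions later departs from it by a fixed distance. The resulting behavior is called Poincar\'e chaos. Unpredictable orbits of the logistic map and unpredictable solutions of quasilinear equations were obtained in \cite{AF17,AF18}.

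Coupled chaotic systems can synchronize in several senses. In generalized synchronization (GS) the state of the response tends to a function of the state of the drive \cite{Rulkov95,Abarbanel96}. For continuous-time recurrent networks, GS has recently been derived from the echo state property, which holds for contracting networks \cite{Alvarez26}. A different notion, delta synchronization, asks that two unpredictable motions have common sequences of convergence and separation. It was observed numerically in the absence of GS \cite{Akhmet22delta}.

Unpredictable outputs of Hopfield neural networks (HNNs) \cite{Hopfield84} were found in \cite{AF18} for small weights. Strongly unpredictable outputs, in which all neurons separate at the same time, were studied in \cite{ATN20}, and variable coefficients were treated in \cite{ATZ22,ATZ24}. These papers use the contraction principle, and the separation of a neuron is deduced from an unpredictable term in its own equation. Fen and Tokmak Fen \cite{FF22}, building on \cite{TFA22}, allowed large weights in a response HNN. Their Theorem 3.1 gives an unpredictable output of the response if the weights of the drive are small, the coupling function satisfies a lower Lipschitz bound, and GS takes place. The last hypothesis is checked numerically, and the conclusion concerns the output as a vector. It does not say which neurons are unpredictable.

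The present study answers that question for hyperbolic tangent activations. Under explicit nonresonance conditions, the neurons which are unpredictable in every Poisson stable output are exactly those that can be reached from the input. They are strongly unpredictable as a group, so that the drive and response share both sequences. None of the three hypotheses of \cite{FF22} is needed, and the unpredictable orbit of the logistic map is arbitrary. The separation property holds for all initial data, and the input can be recovered from a single neuron.

The main difficulty is that the signals entering a hidden neuron might cancel. We exclude this by proving that activations are linearly independent along every trajectory, apart from obvious coincidences. For affine arguments such independence is classical \cite{Sussmann92}, and Albertini and Sontag \cite{Albertini94} used it to obtain observability of recurrent networks when the inputs can be chosen freely. Joly \cite{Joly12} obtained observability from one cell for generic vector fields on a graph. Here both the input and the activation are prescribed, so those results do not apply. Our proof uses the transcendence theorem of Ax \cite{Ax71} and the residue argument on which it rests. The existence of Poisson stable outputs is a classical topic \cite{Shcherbakov69}, and we obtain them by the standard idempotent argument \cite[Chapter 8]{Furstenberg81}.

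\section{Preliminaries} \label{sec2}

The Euclidean norm is denoted by $\|\cdot\|$, and $\tanh$ acts on vectors coordinatewise. The drive and response HNNs are
\begin{align}
\frac{dx_i}{dt} &= -c_i x_i + \sum_{j=1}^m w_{ij}\tanh x_j + I_i + d_i H(t), & i&=1,\ldots,m, \label{drive}\\
\frac{dy_i}{dt} &= -\widetilde c_i y_i + \sum_{j=1}^n \widetilde w_{ij}\tanh y_j + \widetilde I_i + h_i(x), & i&=1,\ldots,n. \label{response}
\end{align}
Here $c_i,\widetilde c_i>0$, the numbers $I_i,\widetilde I_i$ are constant inputs, and at least one $d_i$ is nonzero. The coupling may have linear and synaptic terms,
$$h_i(x)=\sum_{j=1}^m \big(a_{ij}x_j+b_{ij}\tanh x_j\big).$$
Logistic sigmoids and arbitrary gains reduce to this form by an affine change of variables. With $z=(x,y)$, the coupled network reads
\begin{equation} \label{coupled}
z'=Az+V\tanh z+J+dH(t).
\end{equation}
The matrix $A$ is triangular with diagonal entries $-c_i$, $-\widetilde c_i$. The matrix $V=(v_{ij})$ collects the weights $w_{ij}$, $b_{ij}$, $\widetilde w_{ij}$, and $d$ is extended by zeros. For bounded continuous $H$, all solutions (outputs) exist on $\mathbb R$, and they eventually stay in one fixed ball $\mathcal B$.

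In the sense used in \cite{FF22}, GS requires that
\begin{equation} \label{GS}
\lim_{t\to\infty}\|y(t)-\psi(x(t))\|=0
\end{equation}
for a function $\psi$ which is continuous on a compact invariant set of the drive.

\begin{definition} (\cite{AF18}) \label{defseq}
A bounded sequence $\{\lambda_k\}_{k\in\mathbb Z}$ is unpredictable if there are $\delta_0>0$ and positive integers $\zeta_j\to\infty$, $\eta_j\to\infty$ such that $\lambda_{k+\zeta_j}\to\lambda_k$ for each $k$ and $|\lambda_{\zeta_j+\eta_j}-\lambda_{\eta_j}|\ge\delta_0$ for each $j$.
\end{definition}

\begin{definition} (\cite{AF18,ATN20}) \label{deffun}
A bounded and uniformly continuous function $\phi:\mathbb R\to\mathbb R^p$ is unpredictable if there are $\epsilon_0,r>0$ and sequences $\mu_k\to\infty$, $\nu_k\to\infty$ such that $\phi(t+\mu_k)\to\phi(t)$ uniformly on compact sets and $\|\phi(t+\mu_k)-\phi(t)\|\ge\epsilon_0$ on $[\nu_k-r,\nu_k+r]$ for each $k$. It is strongly unpredictable if $|\phi_i(t+\mu_k)-\phi_i(t)|\ge\epsilon_0$ on these intervals for every coordinate $i$.
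\end{definition}

We call an output Poisson stable if $z(t+\mu_k)\to z(t)$ uniformly on compact sets for some integers $\mu_k\to\infty$. Integer shifts are used because the input switches at integer moments.

The following form of Ax's theorem \cite[Theorem 3]{Ax71} will be needed. If $\vartheta_1,\ldots,\vartheta_l$, $l\ge1$, are holomorphic near a point of $\mathbb C$ and no nontrivial rational combination of them is constant, then $\mathbb C(\vartheta_1,\ldots,\vartheta_l,e^{\vartheta_1},\ldots,e^{\vartheta_l})$ has transcendence degree at least $l+1$ over $\mathbb C$.

\section{Theoretical Foundations} \label{sec3}

Let $F(\lambda)=\gamma\lambda(1-\lambda)$ with $3<\gamma\le4$, and let $\{\lambda_k\}_{k\in\mathbb Z}$ be any unpredictable orbit of $F$ in $[0,1]$. Such orbits exist for $\gamma\in[3+(2/3)^{1/2},4]$ by \cite{AF17}. As in \cite{FF22}, we fix $\alpha>0$, put $\Omega(t)=\lambda_k$ on $[k,k+1)$, and take
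$$H(t)=\int_{-\infty}^t e^{-\alpha(t-s)}\Omega(s)\,ds.$$
On $[k,k+1]$ we have $H(t)=\lambda_k/\alpha+\beta_ke^{-\alpha(t-k)}$ with $|\beta_k|\le1/\alpha$. Continuity of $H$ gives
\begin{equation} \label{beta}
\alpha(\beta_{k+1}-e^{-\alpha}\beta_k)=\lambda_k-\lambda_{k+1}.
\end{equation}

Our first assumption is the following.
\begin{itemize}
\item[\textbf{(A1)}] The number $\alpha$ is different from all $c_i$ and $\widetilde c_i$.
\end{itemize}
It allows us to define $\chi=-(A+\alpha\,\mathrm{Id})^{-1}d$, that is,
$$\chi_i=\frac{d_i}{c_i-\alpha}\quad(1\le i\le m),\qquad \chi_{m+i}=\frac{1}{\widetilde c_i-\alpha}\sum_{j=1}^m a_{ij}\chi_j\quad(1\le i\le n).$$
A neuron $i$ of (\ref{coupled}) is called \emph{stimulated} if $\chi_i\neq0$. We say that $j$ projects to $i$ if $v_{ij}\ne0$. A neuron is \emph{reachable} if it is stimulated or is the end of a chain of projections that starts at a stimulated neuron.

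For a reachable neuron $i$ which is not stimulated, let $N_i$ be the set of stimulated neurons projecting to $i$. If there are none, let $N_i$ be the set of all neurons projecting to $i$. Two more assumptions are needed.
\begin{itemize}
\item[\textbf{(A2)}] Every response neuron with a nonzero linear coupling coefficient $a_{ij}$ is stimulated.
\item[\textbf{(A3)}] If $i$ is reachable and not stimulated, then $\sum_{j\in N_i}k_jv_{ij}\neq0$ whenever the numbers $k_j\in\{0,\pm1,\pm2\}$ are not all zero.
\end{itemize}
Assumption $(A2)$ is void for synaptic coupling. If the linear connections start at neurons with $d_j\ne0$, then for each wiring diagram $(A2)$ and $(A3)$ exclude only finitely many hyperplanes in the space of weights.

\begin{theorem} \label{main}
Under the assumptions $(A1)-(A3)$ the following statements hold.
\begin{itemize}
\item[(i)] There are $\epsilon_0,r>0$ with the following property. For every output $z$ of (\ref{coupled}) and every positive integer $\mu$, there are arbitrarily large $\nu$ such that
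$$|z_i(t+\mu)-z_i(t)|\ge\epsilon_0$$
for all $t\in[\nu-r,\nu+r]$ and all reachable neurons $i$.
\item[(ii)] For every output $z$ there are a Poisson stable output $z^*$ and integers $\mu_k\to\infty$ such that $z(t+\mu_k)$ and $z^*(t+\mu_k)$ both converge to $z^*(t)$ uniformly on compact sets.
\item[(iii)] In every Poisson stable output the reachable neurons form a strongly unpredictable function. There is a Poisson stable output in which all the other neurons are constant.
\end{itemize}
\end{theorem}

The proof is based on three lemmas. The first one places no restriction on the weights.

\begin{lemma} \label{indep}
Let $L$ and $M$ be real $p\times p$ matrices with $L$ invertible, let $v\in\mathbb R^p$, and let $u:\mathbb R\to\mathbb R^p$ solve $u'=Lu+M\tanh u+v$. Let $S$ be a nonempty set of indices such that the functions $u_k$, $k\in S$, are nonconstant and $u_k\not\equiv\pm u_l$ for distinct $k,l\in S$. Then $\sum_{k\in S}\kappa_k\tanh u_k$ is nonconstant for all nonzero real numbers $\kappa_k$.
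\end{lemma}

\noindent\textbf{Proof.} Assume that the sum equals a constant $\kappa_0$. With $s=\tanh u$, the pair $(u,s)$ solves the polynomial system
\begin{equation} \label{poly}
u'=Lu+Ms+v,\qquad s_k'=(1-s_k^2)(Lu+Ms+v)_k.
\end{equation}
We shall also use its complex solutions. The hyperplanes $s_k=\pm1$ are invariant. Away from them we write $s_k=\tanh\vartheta_k$ and $q_k=e^{2\vartheta_k}=(1+s_k)/(1-s_k)$, and then $u_k-\vartheta_k$ is a local first integral.

In this proof closures are Zariski closures over $\mathbb C$. The closure of a solution curve is irreducible, since the curve is analytic. It is invariant, since its ideal is stable under differentiation along the system. The plan is to pass to a solution in which as many neurons as possible are saturated, $s_k=\pm1$, and then to show that further neurons can be saturated.

\medskip
\noindent\emph{Step 1: The variety of the relation.} Let $Y$ be the closure of the curve $s_S(t)=(s_k(t))_{k\in S}$. The polynomial
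$$Q(q)=\Big(\sum_{k\in S}\kappa_k\frac{q_k-1}{q_k+1}-\kappa_0\Big)\prod_{k\in S}(q_k+1)$$
vanishes on $Y$ in the coordinates $q$. For a nonzero $g\in\mathbb Z^S$ consider the algebraic condition
\begin{equation} \label{star}
Q\big((q_ke^{2g_k\tau})_{k\in S}\big)=0\quad\text{for all }\tau\in\mathbb C.
\end{equation}
It fails at $s_S(t)$ if $t$ is real and $u_k(t)\ne\pm u_l(t)$ for distinct $k,l\in S$. Indeed, choose $k$ with $|g_k|$ maximal. Then $\tau=(\mathrm i\pi/2-u_k(t))/g_k$ is a pole of exactly one term of $\sum_l\kappa_l\tanh(u_l(t)+g_l\tau)$. Hence the points satisfying (\ref{star}) lie in a proper algebraic subset $Y_g$ of $Y$.

Let $\Lambda\subset\mathbb C^p$ be the subspace annihilated by all $\ell\in\mathbb Z^p$ for which $\ell\cdot u(t)$ is constant. Put $\rho=\dim\Lambda$, and let $\Lambda_S\neq\{0\}$ be the projection of $\Lambda$ to $\mathbb C^S$. In the coordinates $q$, the variety $Y$ lies in a coset of the torus $\exp\Lambda_S$. If it were dense in that coset, (\ref{star}) would hold throughout $Y$ for every integer vector $g\in\Lambda_S$. Therefore
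\begin{equation} \label{dim}
\dim Y<\dim\Lambda_S.
\end{equation}

\medskip
\noindent\emph{Step 2: Tangent vectors.} Let $Z$ be the closure of the curve $(u(t),s(t))$. The flow preserves $Z$, so the curve consists of smooth points. Write a tangent vector to $Z$ at such a point as $(\xi,\eta)$ in the coordinates $(u,\vartheta)$. Then $\xi,\eta\in\Lambda$, and the linearized flow preserves $\xi-\eta$. The differences $\xi-\eta$ thus form a subspace of $\Lambda$ which does not depend on $t$.

We claim that this subspace is $\Lambda$. Suppose that $\varphi\in\mathbb C^p$ annihilates it. Write $\varphi=\sum_j\sigma_j\ell^j$, where $\ell^j\in\mathbb Z^p$ and the complex numbers $\sigma_j$ are linearly independent over $\mathbb Q$. Since the curve is dense in $Z$, the identity of rational forms
$$\sum_j\sigma_j\frac{d(q^{\ell^j})}{q^{\ell^j}}=2\,d(\varphi\cdot u)$$
holds on $Z$. Take residues along any prime divisor of a smooth projective model of $Z$. We get $\sum_j\sigma_j\,\mathrm{ord}(q^{\ell^j})=0$, so every order is zero. Each monomial $q^{\ell^j}$ is then constant, and $\varphi$ annihilates $\Lambda$. This proves the claim.

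Choose a basis $\omega^1,\ldots,\omega^\rho$ of $\Lambda$ and tangent vectors with $\xi^l-\eta^l=\omega^l$, and transport them along the curve. Then $\xi^l(t)$ solves
\begin{equation} \label{var}
\xi'=L\xi+MD(\xi-\omega),\qquad D=\mathrm{diag}(1-s_k^2),
\end{equation}
with $\omega=\omega^l$. Let $X$ be the closure of the curve $(u,s,\xi^1,\ldots,\xi^\rho)$. It is invariant under (\ref{poly}) and (\ref{var}). On $X$ we have $s_S\in Y$, and
\begin{equation} \label{tangent}
\xi^l-\omega^l\in\Lambda,\qquad \sum_{k\in S}(1-s_k^2)(\xi^l_k-\omega^l_k)\frac{\partial P}{\partial s_k}(s_S)=0
\end{equation}
for every polynomial $P$ that vanishes on $Y$.

\medskip
\noindent\emph{Step 3: A maximally saturated solution.} For $\sigma\in\{-1,0,1\}^p$, let $X_\sigma$ be the invariant subset of $X$ on which $s_k=\sigma_k$ if $\sigma_k\ne0$, and $s_k^2\ne1$ if $\sigma_k=0$. Call $\sigma$ dominant if $s_S(X_\sigma)$ is dense in $Y$. The vector $\sigma=0$ is dominant. Fix a dominant $\sigma$ for which $R=\{k:\sigma_k=0\}$ has the fewest elements. Necessarily $S\subset R$.

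Let $\mathcal N\subset Y$ be the union of the singular locus of $Y$, the sets $Y_g$, and the closures of $s_S(X_{\sigma'})$ for all nondominant $\sigma'$. This is a countable union of proper algebraic subsets. The constructible dense set $s_S(X_\sigma)$ is therefore not contained in $\mathcal N$. Take a local holomorphic solution in $X_\sigma$ that starts at a point with $s_S\notin\mathcal N$.

\medskip
\noindent\emph{Step 4: The vector $s$ is not constant along this solution.} Suppose that it is. Then $D$ is constant. Let $U$ be the space of $\eta\in\Lambda$ for which $\eta_S$ is tangent to $Y$ at $s_S$ in the coordinates $\vartheta$. By (\ref{dim}), $\dim U<\rho$.

Let $\mathcal V$ consist of the pairs $(\xi,\omega)\in\mathbb C^p\times\Lambda$ for which the solution of (\ref{var}) starting at $\xi$ satisfies $\xi(t)-\omega\in U$ for all $t$. By (\ref{tangent}), the space $\mathcal V$ projects onto $\Lambda$. The generator
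$$(\xi,\omega)\mapsto\big(L\xi+MD(\xi-\omega),\,0\big)$$
maps $\mathcal V$ into $\mathcal V\cap\{\omega=0\}$, which has codimension $\rho$ in $\mathcal V$. Its kernel in $\mathcal V$ thus has dimension at least $\rho$. However, an element of the kernel is determined by $\eta=\xi-\omega\in U$, because $\xi=-L^{-1}MD\eta$. This gives $\rho\le\dim U$, a contradiction.

\medskip
\noindent\emph{Step 5: Fast motion.} Along the solution of Step 3, select among the functions $\vartheta_k$, $k\in R$, a maximal family that is linearly independent over $\mathbb Q$ modulo constants. It has $l\ge1$ members by Step 4, and $\mathbb C(s)$ has transcendence degree at most $l$. By Ax's theorem, some $u_j$ with $j\in R$ is transcendental over $\mathbb C(s)$.

Let $X'\subset X$ be the closure of this solution. On the fiber of $X'$ over a generic value of $s$, the coordinate $u_j$ is unbounded. Avoiding countably many times $t_0$, we may take this value to be $s^0=s(t_0)$ with $s^0_S\notin\mathcal N$. Write $s^0_k=\tanh\vartheta^0_k$ for $k\in R$. A branch at infinity of an algebraic curve in the fiber gives points of $X$ with $s=s^0$ whose other coordinates are convergent Laurent series in a parameter $\varepsilon$. We denote their $u$-part by $u^\varepsilon$. The series $u^\varepsilon_j$ has a pole at $\varepsilon=0$, and we let $\varepsilon\to0^+$.

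Since $L$ is invertible, the identity matrix is a combination of $L,\ldots,L^p$. Hence one of the series $(L^lu^\varepsilon)_k$, with $k\in R$ and $1\le l\le p$, has a pole. Let $b>0$ be the largest ratio of the order of such a pole to $l$. Put $t=\varepsilon^b\tau$. For $k\in R$,
\begin{equation} \label{phase}
\big(e^{Lt}u^\varepsilon-u^\varepsilon\big)_k=P_k(\tau)+o(1)\quad\text{uniformly for }|\tau|\le(\log\varepsilon)^2,
\end{equation}
where the $P_k$ are polynomials with $P_k(0)=0$, not all zero. To see this, note that the first $p$ Taylor coefficients in $\tau$ converge with errors bounded by a positive power of $\varepsilon$. For $l>p$ the Cayley--Hamilton theorem bounds the $l$th term by $C^l\varepsilon^{b(l-p)}|\tau|^l/l!$.

Let $R_1=\{k\in R:P_k\ne0\}$. Choose a ray from the origin of the $\tau$-plane on which no function $\tanh(\vartheta_k^0+P_k(\tau))$ has a pole, and on which the leading term of each $P_k$, $k\in R_1$, has nonzero real part. Only countably many rays are excluded. The function $\tanh$ is bounded on a uniform neighborhood of the resulting curves $\vartheta^0_k+P_k(\tau)$.

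Solve (\ref{poly}) and (\ref{var}) along this ray, starting from the point with parameter $\varepsilon$. As long as $s$ stays below a fixed bound, $u(t)=e^{Lt}u^\varepsilon+O(|t|)$. By (\ref{phase}) and the first integrals,
\begin{equation} \label{fast}
s_k(t)=\tanh\big(\vartheta_k^0+P_k(\tau)+o(1)\big),\qquad k\in R,
\end{equation}
while the other $s_k$ equal $\pm1$. This estimate in turn keeps $s$ bounded. For small $\varepsilon$ the solution therefore continues up to $|\tau|=(\log\varepsilon)^2$. It stays in $X$, satisfies (\ref{fast}), and has all of its coordinates bounded by a fixed power of $1/\varepsilon$.

\medskip
\noindent\emph{Step 6: The contradiction.} Suppose first that $R_1$ meets $S$. Letting $\varepsilon\to0$ in (\ref{fast}), we obtain $Q\big((q_k^0e^{2P_k(\tau)})_{k\in S}\big)\equiv0$, where $q^0_k=e^{2\vartheta^0_k}$. Group the monomials $q^\ell$ of $Q$ according to the polynomial $\sum_k\ell_kP_k$. Exponentials of distinct polynomials without constant term are linearly independent, so each group vanishes at $q^0$.

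The lattice $\{\ell\in\mathbb Z^S:\sum_k\ell_kP_k=0\}$ does not have full rank. Take a nonzero $g\in\mathbb Z^S$ orthogonal to it. Monomials in one group have the same value of $\ell\cdot g$, so (\ref{star}) holds at $q^0$. This contradicts $s^0_S\notin\mathcal N$.

Suppose now that $R_1\cap S=\emptyset$. At the endpoint $|\tau|=(\log\varepsilon)^2$ we have $s_S\to s^0_S$. For $k\in R_1$ there are signs $\sigma'_k$ and a constant $c>0$ with
$$s_k-\sigma'_k=O\big(e^{-c(\log\varepsilon)^2}\big).$$
Put $\sigma'_k=\sigma_k$ for $k\notin R$, and let $T$ be the complement of $R\setminus R_1$. By the minimality of $R$, the algebraic set $X\cap\{s_k=\sigma'_k,\ k\in T\}$ is a union of sets $X_{\sigma''}$ with nondominant $\sigma''$. Since $s^0_S\notin\mathcal N$, some polynomial $G(s_S)$ vanishes on this set and satisfies $G(s^0_S)\ne0$. By Hilbert's Nullstellensatz there are polynomials $G_k$ and a positive integer $N$ such that
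$$G(s_S)^N=\sum_{k\in T}(s_k-\sigma'_k)G_k\quad\text{on }X.$$
At the endpoints the left-hand side tends to $G(s_S^0)^N\neq0$. The right-hand side tends to zero, because the $G_k$ grow at most like a power of $1/\varepsilon$. This contradiction completes the proof. $\square$

\medskip
The next lemma shows that a reachable neuron distinguishes two pieces of the input, whatever the initial states are.

\begin{lemma} \label{distinguish}
Assume $(A1)-(A3)$. Let $z$ and $\overline z$ be solutions on $\mathbb R$ of (\ref{coupled}) with $H(t)$ replaced by $\lambda/\alpha+\beta e^{-\alpha t}$ and $\overline\lambda/\alpha+\overline\beta e^{-\alpha t}$, respectively. If $\beta\ne\overline\beta$, then $z_i-\overline z_i$ is nonconstant for every reachable neuron $i$.
\end{lemma}

\noindent\textbf{Proof.} For a suitable vector $z^0$,
$$z(t)=\beta\chi e^{-\alpha t}+e^{At}z^0+\int_{-\infty}^te^{A(t-s)}\big(V\tanh z(s)+J+\lambda d/\alpha\big)\,ds.$$
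The integral is bounded on $\mathbb R$. By $(A1)$, the behavior of $z_i$ as $t\to-\infty$ determines the coefficient $\beta\chi_i$ of $e^{-\alpha t}$, which we call the amplitude of $z_i$. If $i$ is stimulated, then $z_i-\overline z_i$ has the nonzero amplitude $(\beta-\overline\beta)\chi_i$, and the assertion follows.

We continue by induction on the length of a shortest chain from a stimulated neuron to $i$. Let $i$ not be stimulated, and let $j$ precede it on such a chain. Then $j\in N_i$, and $z_j-\overline z_j$ is nonconstant. Interchanging the two solutions if necessary, we may assume that $z_j$ is nonconstant and, if $j$ is stimulated, that its amplitude is nonzero.

Suppose that $z_i-\overline z_i$ is constant. By $(A2)$, the equation of neuron $i$ contains neither $H$ nor a linear coupling. Therefore
$$\sum_l v_{il}(\tanh z_l-\tanh\overline z_l)\quad\text{is constant}.$$
The vector $u=(z,\overline z,e^{-\alpha t})$ solves a system of the form in Lemma \ref{indep}, with a linear part whose eigenvalues are negative. In the sum above, discard the constant terms and merge the terms whose arguments coincide up to sign. By Lemma \ref{indep} every merged coefficient is zero. For the class of $z_j$ this means that
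$$\sum_l(\epsilon_l-\overline\epsilon_l)v_{il}=0.$$
Here $\epsilon_l=\pm1$ if $z_l\equiv\pm z_j$ and $\epsilon_l=0$ otherwise, and $\overline\epsilon_l$ is defined in the same way with $\overline z_l$ in place of $z_l$.

We have $\epsilon_j=1$ and $\overline\epsilon_j\ne1$. If $j$ is stimulated, only stimulated neurons occur in the sum, since the others have amplitude zero. In either case only indices in $N_i$ contribute, and $(A3)$ is violated. $\square$

\medskip
The third lemma supplies intervals on which Lemma \ref{distinguish} can be used.

\begin{lemma} \label{input}
There is $\delta_1>0$ such that, for every positive integer $\mu$, the inequality $|\beta_{k+\mu}-\beta_k|\ge\delta_1$ holds for infinitely many $k>0$.
\end{lemma}

\noindent\textbf{Proof.} Let $K$ be the closure of $\{\lambda_k:k\in\mathbb Z\}$. By Definition \ref{defseq}, it is also the set of limit points of $\lambda_k$ as $k\to\infty$. Hence
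$$\varrho(\mu):=\max_{\lambda\in K}|F^\mu(\lambda)-\lambda|=\limsup_{k\to\infty}|\lambda_{k+\mu}-\lambda_k|.$$
We first show that $\inf_{\mu\ge1}\varrho(\mu)>0$. Assume the contrary. Then $F$ is injective on $K$, since points with the same image are at distance at most $2\varrho(\mu)$ for every $\mu$.

Suppose that $K$ contains an open interval $E$. Choose $k$ and $\mu\ge1$ with $\lambda_k,\lambda_{k+\mu}\in E$. The union of the sets $F^{\mu l}(E)$, $l\ge0$, is an interval in $K$ on which $F^{2\mu}$ is an increasing self-map. So $\lambda_{k+2\mu l}$ converges as $l\to\infty$, and $K$ is finite, which is absurd.

Thus $K$ has empty interior, and it splits into finitely many disjoint compact pieces of diameter less than $\delta_0$. Choose $\mu$ with $\varrho(\mu)$ smaller than the distances between the pieces. The piece containing $\lambda_k$ is then $\mu$-periodic in $k$. For large $j$, the points $\lambda_{k+\zeta_j}$ and $\lambda_k$ lie in the same piece for $0\le k<\mu$, and hence for all $k$. This contradicts Definition \ref{defseq}. We may therefore fix $\delta\in(0,1/2)$ with $\varrho(\mu)\ge\delta$ for all $\mu\ge1$.

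Let $f(\lambda)=F(\lambda)-\lambda$ and
$$\Psi(\lambda,\overline\lambda)=|f(\overline\lambda)-f(\lambda)|+|f(F(\overline\lambda))-f(F(\lambda))|.$$
If $\Psi(\lambda,\overline\lambda)=0$ and $\lambda\ne\overline\lambda$, then $F(\overline\lambda)-F(\lambda)=\overline\lambda-\lambda$ and $\lambda+\overline\lambda=1-1/\gamma=F(\lambda)+F(\overline\lambda)$. Both points are then fixed, so
\begin{equation} \label{pair}
\{\lambda,\overline\lambda\}=\{0,1-1/\gamma\}.
\end{equation}
Consequently there is $\delta_2\in(0,\delta/4)$ such that $\Psi\ge2\delta_2$ for all $\lambda,\overline\lambda\in[0,1]$ with $\delta/4\le|\lambda-\overline\lambda|\le\delta/2$.

Fix $\mu$, put $\Delta_k=\lambda_{k+\mu}-\lambda_k$, and suppose that $|\Delta_{k+1}-\Delta_k|<\delta_2$ for all large $k$. The partial sums of $\Delta_k$ are bounded, so $|\Delta_k|<\delta_2$ infinitely often. Also $|\Delta_k|>\delta/2$ infinitely often. Hence $|\Delta_k|\in[\delta/4,\delta/2]$ for arbitrarily large $k$. For such $k$,
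$$2\delta_2\le\Psi(\lambda_k,\lambda_{k+\mu})=|\Delta_{k+1}-\Delta_k|+|\Delta_{k+2}-\Delta_{k+1}|<2\delta_2,$$
which is impossible. So $|\Delta_{k+1}-\Delta_k|\ge\delta_2$ infinitely often. By (\ref{beta}), the lemma holds with $\delta_1=\delta_2/(2\alpha)$. $\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.} (i) Consider the pairs of solutions in Lemma \ref{distinguish} with
$$z(0),\overline z(0)\in\mathcal B,\qquad\lambda,\overline\lambda\in[0,1],\qquad|\beta|,|\overline\beta|\le1/\alpha,\qquad|\beta-\overline\beta|\ge\delta_1,$$
where the ball $\mathcal B$ is taken closed. These data form a compact set. For every reachable $i$ the function $z_i-\overline z_i$ is analytic and not identically zero, so its zeros are isolated. Therefore
$$\Phi=\max_{0\le t\le1}\ \min_{i\ \mathrm{reachable}}|z_i(t)-\overline z_i(t)|$$
is a positive continuous function of the data. Let $2\epsilon_0$ be its minimum. Let $M_0$ bound the derivatives of outputs inside $\mathcal B$, and put $r=\epsilon_0/(2M_0)$.

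Now let $z$ be any output of (\ref{coupled}), and let $\mu\ge1$ be an integer. For the large values of $k$ given by Lemma \ref{input}, the functions $z(k+t)$ and $z(k+\mu+t)$ coincide on $[0,1]$ with a pair of the above type. So there is $\nu\in[k,k+1]$ with $|z_i(\nu+\mu)-z_i(\nu)|\ge2\epsilon_0$ for all reachable $i$. The choice of $r$ gives the assertion.

(ii) Consider the nonprincipal ultrafilters on $\mathbb N$ along which $\lambda_{k+\mu}\to\lambda_k$ for every $k$. They form a nonempty closed subsemigroup of the Stone--\v Cech compactification of $(\mathbb N,+)$. Every nonempty compact right topological semigroup has an idempotent \cite[Theorem 2.5]{Hindman12}. Let $\mathfrak p$ be such an idempotent, and define
$$z^*(t)=\mathfrak p\text{-}\!\lim_\mu z(t+\mu).$$
The convergence is uniform on compact sets by equicontinuity. Since $H(t+\mu)\to H(t)$ along $\mathfrak p$, the function $z^*$ is an output. The identity $\mathfrak p+\mathfrak p=\mathfrak p$ gives $\mathfrak p\text{-}\!\lim_\mu z^*(t+\mu)=z^*(t)$, again uniformly on compact sets. We can thus choose $\mu_k\ge k$ so that both shifted functions are within $1/k$ of $z^*$ on $[-k,k]$.

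(iii) A Poisson stable output takes its values in $\mathcal B$, so it is bounded and uniformly continuous. For each of its shifts $\mu_k$, statement (i) provides $\nu_k\ge k$ as required in Definition \ref{deffun}.

By $(A2)$, the unreachable neurons form an autonomous HNN, which has an equilibrium by Brouwer's theorem. Applying (ii) to an output in which these neurons rest at the equilibrium proves the last assertion. $\square$

\medskip
For the following wiring no condition on the values of the weights remains.

\begin{corollary} \label{wire}
Assume $(A1)$. Suppose that $d_1$ is the only nonzero $d_i$, that $h(x)=(\kappa x_1,0,\ldots,0)^T$ with $\kappa\ne0$, and that $w_{i1}\ne0$ and $\widetilde w_{i1}\ne0$ for $i\ge2$. Then the coupled network has an output which is strongly unpredictable in all of its $m+n$ coordinates.
\end{corollary}

\noindent\textbf{Proof.} The stimulated neurons are $x_1$ and $y_1$. Every other neuron is reachable, and its set $N_i$ has one element. So $(A2)$ and $(A3)$ hold. $\square$

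\begin{corollary} \label{recover}
Assume $(A1)-(A3)$. Let $z$ and $\overline z$ be outputs for the inputs generated by any two orbits $\{\lambda_k\}$ and $\{\overline\lambda_k\}$ of $F$ in $[0,1]$. If $z_i=\overline z_i$ on $[k,k+3]$ for one reachable neuron $i$, then $\lambda_k=\overline\lambda_k$, unless these numbers are the two fixed points of $F$.
\end{corollary}

\noindent\textbf{Proof.} Lemma \ref{distinguish} and analyticity give $\beta_l=\overline\beta_l$ for $l=k,k+1,k+2$. By (\ref{beta}), $\Psi(\lambda_k,\overline\lambda_k)=0$, and (\ref{pair}) applies. $\square$

\begin{remark} \label{general}
\rm The form of the activations is essential only in Lemmas \ref{indep} and \ref{distinguish}. Suppose instead that they are bounded and Lipschitz, and that $h$ is continuous and injective on a compact set containing the bounded outputs of the drive. Then $y=\overline y$ on an interval forces $x=\overline x$, and hence $\beta=\overline\beta$. In the proof of (i), define $\Phi$ by means of $\|y-\overline y\|$ and restrict it to the closure of the data that arise from bounded outputs. The same argument shows that $y$ is unpredictable, as a vector, in every Poisson stable output. Thus the conclusion of \cite[Theorem 3.1]{FF22} is retained for the general activations considered there.
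\end{remark}

\section{Unpredictable Behavior of Particular Coupled HNNs} \label{sec4}

Let $\gamma=3.93$ and $\alpha=3$. As in \cite{FF22}, take a 4D drive with
$$(c_1,c_2,c_3,c_4)=(0.3,\,0.6,\,0.8,\,0.5),\qquad(d_1,d_2,d_3,d_4)=(5.4,\,-2.6,\,-1.2,\,3.8),$$
but allow its weights $w_{ij}$ to be arbitrary. For the response we use the network reported to be hyperchaotic by Li et al. \cite{Li05}, attached to the drive by one connection:
\begin{equation} \label{example}
\begin{aligned}
y_1'&=-y_1+\tanh y_1+0.5\tanh y_2-3\tanh y_3-\tanh y_4+\kappa x_1,\\
y_2'&=-y_2+2.3\tanh y_2+3\tanh y_3,\\
y_3'&=-y_3+3\tanh y_1-3\tanh y_2+\tanh y_3,\\
y_4'&=-100y_4+100\tanh y_1+170\tanh y_4.
\end{aligned}
\end{equation}
Let $\kappa\ne0$. Assumption $(A1)$ holds. The stimulated neurons are $x_1,\ldots,x_4$ and $y_1$, so $(A2)$ holds as well. For each of $y_3$ and $y_4$, the set $N_i$ consists of $y_1$ alone. For $y_2$ it consists of $y_2$ and $y_3$, and the equation $2.3k_1+3k_2=0$ has no nontrivial solution in $\{0,\pm1,\pm2\}$. Hence $(A3)$ is satisfied.

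By Theorem \ref{main}, for every $\kappa\ne0$ the coupled network has an output which is strongly unpredictable in all eight neurons. The coupling here has rank one. With the four connections $8.5x_1$, $6.8x_2$, $9.4x_3$, $7.1x_4$ used in \cite{FF22}, every neuron is stimulated. The same conclusion then follows without a numerical test for GS.

Next we show that Theorem \ref{main} covers networks in which GS cannot occur. Let $m=1$, let $(A1)-(A3)$ hold, and let at least one response neuron be reachable. Suppose that some output satisfies (\ref{GS}). By statement (ii) there is a Poisson stable output with $y^*(t)=\psi(x^*(t))$ for all $t$. Equation (\ref{response}) then gives $dy^*/dt=\Gamma(x^*(t))$, where $\Gamma$ is continuous on the range of $x^*$. This range is a nondegenerate interval by statement (iii).

If a coordinate $\Gamma_i$ is not identically zero, it has a fixed strict sign on some interval $[a,b]$, $a<b$, in the interior of the range. Being Poisson stable, $x^*$ passes from $a$ to $b$ within $[a,b]$, and also from $b$ to $a$. Integrating over the two passages shows that $\psi_i(b)-\psi_i(a)$ is both positive and negative. So $\Gamma=0$ and $y^*$ is constant, contrary to statement (iii). Thus (\ref{GS}) fails for every output of such a network, although its drive and response have synchronous unpredictable oscillations in the sense of Theorem \ref{main}.

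Finally, assumption $(A3)$ cannot be omitted. Consider
$$x_1'=-x_1+H(t),\qquad x_2'=-x_2+H(t),\qquad y'=-y+\tanh x_1-\tanh x_2.$$
Assumptions $(A1)$ and $(A2)$ hold, and $y$ is reachable. Nevertheless, the only output bounded on $\mathbb R$ has $x_1=x_2$ and $y=0$.

\section{Conclusion}

For coupled HNNs satisfying $(A1)-(A3)$, the wiring determines where unpredictability is inherited. In each Poisson stable output all reachable neurons are unpredictable with common sequences, however large the weights and however weak the coupling. Every output comes arbitrarily close to such an oscillation on arbitrarily long time intervals, and a single reachable neuron determines the input up to the ambiguity in Corollary \ref{recover}.

The theorem does not assert uniqueness or stability of these oscillations, and its separation constant is not explicit. It remains open whether $(A3)$ can be dropped when the decay rates are pairwise distinct. Linear connections that start at unstimulated neurons, and other analytic activations, are further subjects for future work.

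\end{document}
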